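# Entropy in the cusp by sorting: a short proof of Mor's bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mor bounded the entropy in the cusp for every diagonal flow on $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$, treating the whole cusp and its maximal and minimal parabolic regions. We give a short, self-contained proof of all three bounds. They come from a single integral over $\mathrm{SO}(d)$, which is estimated by putting $d$ numbers in increasing order.

## 1. Introduction

Let $d\ge2$, $G=\mathrm{SL}_d(\mathbb R)$ and $K=\mathrm{SO}(d)$, and let $X=G/\mathrm{SL}_d(\mathbb Z)$ be the space of unimodular lattices. Fix $a=\operatorname{diag}(e^{\alpha_1},\dots,e^{\alpha_d})\in G$, where without loss of generality $\alpha_1\ge\dots\ge\alpha_d$. Put
$$S_k=\alpha_1+\dots+\alpha_k,\qquad h=\sum_{i<j}(\alpha_i-\alpha_j)=-2\sum_i i\alpha_i .$$

The *entropy in the cusp* $h_\infty(a)$ is the supremum of $\limsup_j h_{\mu_j}(a)$ over sequences of $a$-invariant probability measures $\mu_j$ on $X$ that tend weak-$*$ to $0$.

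The reductive Borel–Serre compactification $\overline X$ has a stratum $e_\infty(P)$ for each block upper triangular subgroup $P$. We define $h_{\infty,\subseteq P}(a)$ in the same way, using sequences that converge on $\overline X$ to a probability measure on $\bigcup_{P'\subseteq P}e_\infty(P')$. Let $P_k$ have blocks of sizes $k$ and $d-k$. For the Borel subgroup $B$ we write $h_{\infty,B}=h_{\infty,\subseteq B}$.

**Theorem 1** (Mor [M2]).

(a) $h_\infty(a)\le h-\sum_i\max(\alpha_i,0)$.

(b) *Let $1\le k\le d/2$, and let $P$ be $P_k$ or $P_{d-k}$. For every integer $1\le m\le d-2k+1$,*
$$h_{\infty,\subseteq P}(a)\le h-k\sum_{i=1}^m\alpha_i-\sum_{i=1}^{k-1}(k-i)(\alpha_{m+2i-1}+\alpha_{m+2i}).$$

(c) $h_{\infty,B}(a)\le h/2$.

Mor states (b) for the least $m$ in this range such that $\sum_{i=1}^k\alpha_{m+2i-2}\ge0\ge\sum_{i=1}^k\alpha_{m+2i-1}$. This is the best choice of $m$.

### Previous work

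Part (a) was proved for $d=2$ in [ELMV], for $a=\operatorname{diag}(e^{1/2},e^{1/2},e^{-1})$ in [EK], and for every $a$ with two eigenvalues in [KKLM]. Solan [S] obtained related dimension results for general flows.

To my knowledge, the only earlier proof of the full theorem is Mor's, which takes two papers. The first [M1], of more than fifty pages, codes trajectories by parabolic subgroups and Weyl group elements, and bounds entropy in terms of an auxiliary linear functional. The second [M2] chooses the functionals. For (b), it determines the upper boundary of a convex polygon using chains of transpositions. For (a), it adds a reduction to maximal parabolic subgroups and a case analysis of several inequalities.

### What is new

The proof below replaces both stages and uses no result of either paper. It needs no coding by cusp regions, no polygon and no comparison between parabolic subgroups.

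For $s\in\mathbb R^d$, let $s^\uparrow$ be its nondecreasing rearrangement, and put
$$c_k(s)=1+s_k-s_{k+1}\quad(0<k<d),\qquad \delta(s)=\sum_{i=1}^d(s_i^\uparrow-i)\alpha_i .$$
Summation by parts and the rearrangement inequality give
$$\delta(s)=\sum_{k=1}^{d-1}c_k(s^\uparrow)S_k=\frac h2+\min_\beta\sum_i s_i\beta_i, \tag{1}$$
where $\beta$ runs over the permutations of $\alpha$. We attach a height function to $s$ and show that it lowers the entropy bound by $\delta(s)$. The formula in (b) then comes from merging two runs of consecutive integers.

Several ideas are borrowed. The use of averaged height functions comes from [EMM] and [KKLM], and the exponents in §6 are those of [KKLM]. The parameter $s$ plays the role of Mor's functional. Lemma 2 is a weak form of Harish-Chandra's estimate for spherical functions [HC], and we prove it from scratch. Step 3 in §4 adapts Misiurewicz's proof of the variational principle [Mi].

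The background we use is Minkowski's second theorem, Mahler's criterion, the definition of $\overline X$, and basic facts about Haar measure and entropy.

**Conventions.** Norms are Euclidean or operator norms, and $d\kappa$ is Haar probability measure on $K$. Constants $C$, and those implied by $\ll$ and $\asymp$, may depend on $d$, $\alpha$, $s$ and the exponent $L$ of §4. They never depend on $t$, $n$, the lattice or the measure.

## 2. The integral

For $g\in G$, let $V_k(g)=|ge_1\wedge\dots\wedge ge_k|$, so that $V_0=V_d=1$. Define
$$\Phi_s(t)=\int_K\prod_{k=1}^{d-1}V_k(a^t\kappa)^{-c_k(s)}\,d\kappa .$$

**Lemma 2.** *As $t\to\infty$, we have $\Phi_s(t)\le e^{-t\delta(s)+o(t)}$.*

*Proof.* **Symmetry.** For $M\in\mathrm{SL}_2(\mathbb R)$, the map $v\mapsto Mv/|Mv|$ of the unit circle has derivative $|Mv|^{-2}$. Also, $M$ and $M^{-1}$ have the same singular values. So for every real $c$,
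$$\int|Mv|^{-c}\,dv=\int|M^{-1}v|^{c-2}\,dv=\int|Mv|^{c-2}\,dv. \tag{2}$$

Multiply $g=a^t\kappa$ on the right by the rotation of the plane $\langle e_k,e_{k+1}\rangle$ that takes $e_k$ to $v$. Only $V_k$ changes, and it becomes $(V_{k-1}V_{k+1})^{1/2}|Mv|$. Here $M$ is the restriction of $g$ to that plane, projected orthogonally to $ge_1,\dots,ge_{k-1}$ and rescaled to determinant one.

Exchanging $s_k$ and $s_{k+1}$ replaces $c_k$ by $2-c_k$. It preserves $c_{k\pm1}+c_k/2$ and all the other $c_j$. Averaging over $v$ and using (2), we see that the exchange preserves $\Phi_s$. We may therefore assume $s=s^\uparrow$, so that every $c_k\le1$.

**The sorted case.** Let $\Delta_k$ denote the upper left $k\times k$ minor, and put $z_k=e^{-tS_k}V_k(a^t\kappa)$. The largest eigenvalue of $\bigwedge^k a^t$ is $e^{tS_k}$, with eigenvector $e_1\wedge\dots\wedge e_k$. Hence
$$\max(|\Delta_k(\kappa)|,e^{-Ct})\le z_k\le1 .$$
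For $0<p<1$, it follows that $z_k^{-c_k}\le z_k^{-1}\le e^{C(1-p)t}|\Delta_k(\kappa)|^{-p}$. By (1),
$$\Phi_s(t)\le e^{-t\delta(s)+dC(1-p)t}\int_K\prod_{k<d}|\Delta_k(\kappa)|^{-p}\,d\kappa .$$
Since $p$ may be taken arbitrarily close to $1$, it remains to show that the last integral is finite.

**Integrability.** A matrix $Y=(y_{ij})$ of independent standard Gaussians factors as $\kappa\rho$, where $\kappa$ is Haar distributed in $\mathrm O(d)$ and $\rho$ is upper triangular and independent of $\kappa$. As $\Delta_k(Y)=\Delta_k(\kappa)\Delta_k(\rho)$, it suffices to show that $E_n=\mathbb E\prod_{k\le n}|\Delta_k(Y)|^{-p}$ is finite.

For a standard Gaussian $y$ and real $b,b'$, we have $\mathbb E|by+b'|^{-p}\le C_p|b|^{-p}$. Use this to integrate out $y_{n1},y_{n-1,1},\dots,y_{11}$, in that order. At its turn, $y_{k1}$ occurs only in $\Delta_k(Y)$. Its coefficient there is $\pm\Delta_{k-1}(Y')$, where $Y'$ is $Y$ without its first column. Thus $E_n\le C_p^nE_{n-1}$, and $E_0=1$. ∎

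## 3. Lattices with a gap

Let $\lambda_1(x)\le\dots\le\lambda_d(x)$ be the successive minima of $x\in X$. Put
$$D_k=\lambda_1\cdots\lambda_k,\qquad \gamma_k=\frac{\lambda_{k+1}}{\lambda_k}=\frac{D_{k-1}D_{k+1}}{D_k^2}.$$
Here $D_0=1$, and $D_d\ge1$ by Hadamard's inequality. Clearly
$$\|g^{-1}\|^{-1}\lambda_i(x)\le\lambda_i(gx)\le\|g\|\lambda_i(x). \tag{3}$$

**Lemma 3.** *For each $x\in X$ there is $\kappa_x\in K$ such that, for all $g\in G$ and all $k$ with $\gamma_k(x)>\|g\|\|g^{-1}\|$,*
$$D_k(gx)\asymp V_k(g\kappa_x)\,D_k(x).$$

*Proof.* Choose independent $v_1,\dots,v_d\in x$ with $|v_i|=\lambda_i(x)$. Choose $\kappa_x$ so that, for every $k$, its first $k$ columns span $H_k=\langle v_1,\dots,v_k\rangle$.

Every vector of $x\setminus H_k$ has length at least $\lambda_{k+1}(x)$. By the gap assumption, its image under $g$ is longer than each of $gv_1,\dots,gv_k$. So the first $k$ minima of $gx$ are those of $g(x\cap H_k)$. Minkowski's second theorem, applied twice, gives
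$$D_k(gx)\asymp\operatorname{covol}g(x\cap H_k)=V_k(g\kappa_x)\operatorname{covol}(x\cap H_k)\asymp V_k(g\kappa_x)D_k(x).\qquad∎$$

## 4. From averages to entropy

Call $f:X\to(0,\infty)$ *$L$-moderate* if $f(gx)\le\|g\|^Lf(x)$ for all $g$ and $x$. Such a function is continuous. By (3) and $\|g^{-1}\|\le\|g\|^{d-1}$, the function $D_k^{-c}$ is $d^2|c|$-moderate.

From now on, $t$ is a positive integer and
$$T=a^t,\qquad Af(x)=\int_Kf(T\kappa x)\,d\kappa .$$

**Proposition 4.** *If $f$ is $L$-moderate and $\mu$ is an $a$-invariant probability measure, then*
$$t\,h_\mu(a)\le th+\int\log\frac{Af}{f}\,d\mu+C,$$
*where $C$ depends only on $d$, $\alpha$ and $L$.*

*Proof.* Put $w=f/Af$. For fixed $t$, the function $\log w$ is bounded.

Let $Q\subset G$ be the lower triangular group with positive diagonal, and let $N$ be the upper unipotent group. With $dq$ left Haar measure, Haar measure on $G$ is proportional to $dq\,d\kappa$ on $G=QK$, and to $dq\,du$ on the open set $QN$. The maps $q\mapsto aqa^{-1}$ on $Q$ and $u\mapsto a^{-1}ua$ on $N$ do not increase the absolute value of any entry.

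Write $G_r=\{g:\|g\|\le r\}$. Let $U=\{u\in N:|u_{ij}|\le\frac12\text{ for }i<j\}$, a box of measure one.

**Step 1: local comparison.** Fix $r\ge2$. For $q\in Q\cap G_r$, the element $TqT^{-1}$ is bounded independently of $t$, so $f(Tqy)\asymp_r f(Ty)$ for all $y\in X$. Since $G_r=(Q\cap G_r)K$,
$$\int_{G_r}f(Tgx)\,dg\asymp_r Af(x).$$
For $g\in G_r$ we have $G_2g\subset G_{2r}$, and hence $Af(gx)\ll_rAf(x)$. Applying this also to $g^{-1}$ gives
$$w(gx)\asymp_r w(x)\qquad(g\in G_r). \tag{4}$$
Similarly, $(Q\cap G_2)U^{-1}U$ lies in a fixed $G_r$. Integrating over this set gives
$$\int_{U^{-1}U}f(Tux)\,du\ll Af(x). \tag{5}$$

**Step 2: iteration.** Put
$$w_n(x)=\prod_{j=0}^{n-1}w(T^jx),\qquad W_n(x)=w_n(x)f(T^nx),\qquad I_n=\sup_x\frac1{f(x)}\int_UW_n(ux)\,du .$$
Then $I_0\ll1$. For $u'\in U$, the element $v=T^{-1}u'T$ lies in $U$, so $U\subset vU^{-1}U$. Therefore
$$\int_UW_n(Tux)\,du\le\int_{U^{-1}U}W_n(u'Tux)\,du .$$
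Averaging over $u'\in U$ and using (5) shows that the left side is $\ll I_nAf(x)$. By (4),
$$W_{n+1}(ux)=w(ux)W_n(Tux)\ll w(x)W_n(Tux).$$
Since $w\,Af=f$, we get $I_{n+1}\ll I_n$. Thus $I_n\le C^{n+1}$.

Moderation and (4) also give
$$W_n(gx)\le C_r^{\,n+1}W_n(x)\quad\text{if } T^jgT^{-j}\in G_r\text{ for }0\le j\le n. \tag{6}$$
This applies, with a fixed $r$, to every $g\in Q\cap G_2$. Any compact set $Z\subset X$ is covered by finitely many sets $(Q\cap G_2)Ux$. So, with respect to Haar measure on $X$,
$$\int_ZW_n(x)\,dx\le C_{Z,f}\,C^n. \tag{7}$$

**Step 3: entropy.** Consider partitions $\eta$ of $X$ that consist of finitely many disjoint compact sets $F_i$ and the complement of their union. By regularity of $\mu$, they approximate every finite partition, so $h_\mu(T)=\sup_\eta h_\mu(T,\eta)$. Fix such an $\eta$ and a compact set $Z$ with $\mu(Z)>1/2$. Put
$$\eta_n=\bigvee_{j=0}^{n-1}T^{-j}\eta,\qquad Z_n=Z\cap T^{-n}Z .$$

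Choose a compact symmetric identity neighbourhood $O\subset G_2$ so small that every set $Oy$ meets at most one $F_i$, and $g\mapsto gx$ is injective on $O$ for every $x\in Z$. Let $O_n=\bigcap_{j=0}^nT^{-j}OT^j$. This set contains $Q'\,T^{-n}N'T^n$ for small identity neighbourhoods $Q'\subset Q$ and $N'\subset N$ independent of $n$. Its Haar measure is therefore at least $\varepsilon e^{-nth}$, with $\varepsilon>0$ independent of $n$.

For each atom $E$ of $\eta_n$ that meets $Z_n$, choose any $x_E\in E\cap Z_n$. If $y\in O_nx_E$, then $T^jx_E\in OT^jy$ for $0\le j<n$, and each set $OT^jy$ meets at most two atoms of $\eta$. So no point lies in more than $2^n$ of the sets $O_nx_E$. By (6), on $O_nx_E$ we have
$$W_n\ge C^{-n-1}w_n(x_E)\min_Zf .$$
Apply (7) to the compact set $OZ$, and take the supremum over the choices of $x_E$. This gives
$$\sum_E\sup_{E\cap Z_n}w_n\le C'\,C^ne^{nth}.$$
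Here $C'$ is independent of $n$, while $C$ still depends only on $d$, $\alpha$ and $L$.

Let $\mu'$ be $\mu$ conditioned on $Z_n$. By Jensen's inequality,
$$H_{\mu'}(\eta_n)+\int\log w_n\,d\mu'\le\log\sum_E\sup_{E\cap Z_n}w_n .$$
Replacing $\mu'$ by $\mu$ increases the left side by at most
$$\log2+n\,\mu(X\setminus Z_n)\bigl(\log|\eta|+2\|\log w\|_\infty\bigr),$$
as one sees by conditioning on $\{Z_n,X\setminus Z_n\}$. Moreover, $\mu(X\setminus Z_n)\le2\mu(X\setminus Z)$. Divide by $n$, let $n\to\infty$, and then let $\mu(Z)\to1$. We obtain
$$h_\mu(T,\eta)+\int\log w\,d\mu\le th+\log C .$$
Since $h_\mu(T)=t\,h_\mu(a)$, the proposition follows. ∎

## 5. The parabolic regions: proof of (b) and (c)

Let $J(P)\subset\{1,\dots,d-1\}$ be the set of indices at which a block of $P$ ends.

**Proposition 5.** *If $s_{k+1}=s_k+1$ for all $k\notin J(P)$, then $h_{\infty,\subseteq P}(a)\le h-\delta(s)$.*

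*Proof.* We first recall what convergence in $\overline X$ means (see [BJ], or [M1, §1.3]). A sequence of lattices tending to a point of $e_\infty(P')$ has the form $g_nz_n\mathbb Z^d$. Here $g_n$ is bounded, and $z_n$ is a positive scalar on each block of $P'$, with the ratio of each scalar to the preceding one tending to infinity. By (3), $\gamma_k\to\infty$ along such a sequence for every $k\in J(P')$.

Now $P'\subseteq P$ means $J(P')\supseteq J(P)$. So for $k\in J(P)$ and $R>0$, the closure of $\{\gamma_k\le R\}$ misses $\bigcup_{P'\subseteq P}e_\infty(P')$. If $(\mu_j)$ is a sequence as in the definition of $h_{\infty,\subseteq P}$, the portmanteau theorem gives
$$\mu_j\{\gamma_k\le R\}\to0\qquad(k\in J(P),\ R>0). \tag{8}$$

Take $f=\prod_kD_k^{-c_k(s)}$. This function is moderate and involves only indices $k\in J(P)$. Suppose that $\gamma_k(x)>\|T\|\|T^{-1}\|$ for all these $k$. Then Lemma 3, with $g=T\kappa$, gives
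$$Af(x)\ll\Phi_s(t)f(x).$$
For fixed $t$, the set of such $x$ has $\mu_j$-measure tending to $1$, by (8). Elsewhere, $Af/f\le\|T\|^L$. Hence Proposition 4 gives
$$\limsup_jh_{\mu_j}(a)\le h+\frac{\log\Phi_s(t)+C}{t}.$$
Let $t\to\infty$ and apply Lemma 2. ∎

**Proof of Theorem 1(c).** Take $s=0$. By (1), $\delta(0)=h/2$. ∎

**Proof of Theorem 1(b).** For $P_k$, take
$$s=(m,m+1,\dots,m+k-1;\ 1,2,\dots,d-k).$$
For $P_{d-k}$, take the same two runs in the opposite order. In both cases $s^\uparrow$ is the list $1,\dots,d-k$ with each of $m,\dots,m+k-1$ written twice. Thus
$$(s_i^\uparrow-i+k)_{i=1}^d=(\underbrace{k,\dots,k}_{m},\,k-1,k-1,\,\dots,\,1,1,\,0,\dots,0).$$
Since $\sum_i\alpha_i=0$,
$$\delta(s)=kS_m+\sum_{i=1}^{k-1}(k-i)(\alpha_{m+2i-1}+\alpha_{m+2i}). \tag{9}$$
Apply Proposition 5. ∎

## 6. The whole cusp: proof of (a)

Choose $0<m<d$ with $\alpha_m\ge0\ge\alpha_{m+1}$, so that $S_m=\sum_i\max(\alpha_i,0)$. The sequence
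$$b_k=\min\Bigl(\frac km,\frac{d-k}{d-m}\Bigr)\qquad(0\le k\le d)$$
is concave, and $b_0=b_d=0$.

**Lemma 6.** *For $0<k<d$, we have $\int_KV_k(a^t\kappa)^{-1/b_k}\,d\kappa\le e^{-tS_m+o(t)}$.*

*Proof.* If $k\le m$, let $I=\{1,\dots,k\}$ and $\ell=k$. If $k>m$, let $I=\{k+1,\dots,d\}$ and $\ell=k+1$. Put
$$\sigma=(1,\dots,k;\ k,\dots,d-1),\qquad s=\sigma+\frac{m-k}{|I|}\mathbf 1_I,\qquad \tau=\sigma+(m-k)e_\ell .$$
Then $c_k(s)=1+|m-k|/|I|=1/b_k$, and the other $c_j(s)$ vanish. So the integral is $\Phi_s(t)$. Also, $\tau$ is a permutation of $(m;1,\dots,d-1)$, so $\delta(\tau)=S_m$ by the case $k=1$ of (9).

Let $\beta$ be a permutation of $\alpha$ ordered oppositely to $s$, so that it attains the minimum in (1). Since $s$ increases on $I$, $\beta$ is nonincreasing there. In both cases it follows that
$$\sum_i(s_i-\tau_i)\beta_i=(m-k)\Bigl(\frac1{|I|}\sum_{i\in I}\beta_i-\beta_\ell\Bigr)\ge0 .$$
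By (1), $\delta(s)\ge\delta(\tau)=S_m$. Apply Lemma 2. ∎

**Proof of Theorem 1(a).** Fix $t$, put $R=2\|T\|\|T^{-1}\|$, and define
$$f=\max\Bigl\{1,\ \max_{0<k<d}\bigl(R^{k(d-k)}D_k\bigr)^{-1/b_k}\Bigr\}.$$
Positive multiples and maxima of $L$-moderate functions are $L$-moderate. So $f$ is $L$-moderate with $L$ independent of $t$. By Mahler's criterion, $f(x)\to\infty$ as $x\to\infty$ in $X$.

Let $y=T\kappa x$. Suppose that $f(y)>1$, with the maximum attained at $k$. Then
$$R^{j(d-j)}D_j(y)\ge f(y)^{-b_j}\qquad(0\le j\le d),$$
with equality at $j=k$. Using $j=k-1,k,k+1$ and the concavity of $(b_j)$, we find
$$\gamma_k(y)\ge R^2f(y)^{2b_k-b_{k-1}-b_{k+1}}\ge R^2 .$$
By (3), $\gamma_k(x)\ge R$. Lemma 3 therefore gives $f(y)\ll V_k(T\kappa\kappa_x)^{-1/b_k}f(x)$.

So for all $x$ and $\kappa$,
$$f(T\kappa x)\le1+Cf(x)\sum_{k=1}^{d-1}V_k(T\kappa\kappa_x)^{-1/b_k}.$$
Integrating over $\kappa$ and using Lemma 6, we obtain
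$$\frac{Af}f\le\frac1f+\omega_t,\qquad\text{where }0<\omega_t\le e^{-tS_m+o(t)} .$$
For fixed $t$, the function $\log(1/f+\omega_t)$ is bounded and tends to $\log\omega_t$ at infinity. If $\mu_j\to0$, Proposition 4 thus gives
$$\limsup_jh_{\mu_j}(a)\le h+\frac{\log\omega_t+C}{t}.$$
Letting $t\to\infty$ yields $h_\infty(a)\le h-S_m$. ∎
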